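\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}

\title[Compact embedded $H$-surfaces with $H\geq\frac12$]{Compact embedded surfaces with prescribed genus and constant mean curvature $H\geq\frac12$ in $\s^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C30}
\keywords{Constant mean curvature, embedded surfaces, product spaces, conjugate constructions}

\begin{document}

\begin{abstract}
We prove that $\s^2\times\R$ contains a compact embedded surface with constant mean curvature $H>0$ and genus $g$ for all pairs $(H,g)$ outside a bounded set. Every sufficiently large genus occurs for all $H>0$, and every genus occurs when $H$ is large or $H<\frac12+\delta$, for some $\delta>0$. The surfaces are conjugate to minimal graphs over immersed spherical triangles with arbitrarily large angles.
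\end{abstract}

\maketitle

\section{Introduction}

Alexandrov's reflection method shows that a compact embedded surface with constant mean curvature $H$ (an $H$-surface, for short) in $\R^3$ or $\mathbb H^2\times\R$ is a sphere. In $\s^2\times\R$ the method only gives a horizontal plane of symmetry. A connected compact embedded $H$-surface with $H>0$ and genus $g$ is a symmetric bigraph over the complement of $g+1$ disks in $\s^2$, and it is natural to ask which pairs $(H,g)$ occur.

Rotational spheres and tori settle the case $g\leq1$ for all $H>0$, see~\cite{Manzano}. Manzano and Torralbo~\cite[Theorem~1.2]{MT20} proved that every genus occurs if $0<H<\frac12$, and asked for an extension to all $H>0$. They later found non-rotational embedded tori with $H>\frac12$~\cite{MT22}. These are the only non-equivariant compact embedded examples recorded in the survey~\cite{CMT}, and we know of no earlier example with $g\geq2$ and $H\geq\frac12$ that had been proved embedded. For large $H$ one expects surfaces that follow a balanced network of geodesics, as in Kapouleas' constructions in $\R^3$~\cite{Kap}. Butscher~\cite{But} glued surfaces along networks in Riemannian three-manifolds, but under nondegeneracy conditions involving the scalar curvature, which is constant in our setting.

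We will cover all but a bounded set of pairs $(H,g)$ by means of four conjugate constructions. Given $k\geq3$, let $G_k$ be the group generated by the reflections of $\s^2$ across the equator and two meridians meeting at an angle $\frac\pi k$. Throughout the paper we write $R=\sqrt{1+4H^2}$.

\begin{theorem}\label{thm:construction}
There are positive constants $H_0$, $k_0$ and $\delta_3,\delta_4,\ldots$ such that $\s^2\times\R$ contains a connected, compact, embedded, $G_k$-invariant $H$-surface
\begin{enumerate}
\item[(A)] of genus $k-1$, if $k\geq3$ and $\frac12\leq H<\frac12+\delta_k$;
\item[(B)] of genus $k-1$, if $k\in\{3,4\}$ and $H\geq H_0$;
\item[(C)] of genus $k+1$, if $k\geq k_0$, $H\geq\frac12$ and $\frac{\pi R}{k}\leq\frac52$;
\item[(D)] of genus $k+1$, if $k\geq3$, $H\geq H_0$ and $\frac{\pi R}{k}\geq\frac52$.
\end{enumerate}
\end{theorem}

The surfaces in (A) continue the family in~\cite{MT20}, and those in (B) resemble $k$ strings of spheres joining the poles. The surfaces in (C) and (D) consist of two rings around the polar axis, one in each hemisphere. In (C) the rings are joined by $k$ small necks. In (D) each ring is made of $k$ pieces of unduloid, and the rings are joined by $k$ strings of spheres. Since $H_0$ does not depend on $k$ and $k_0$ does not depend on $H$, these ranges fit together to give our main result.

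\begin{theorem}\label{thm:main}
There are constants $\delta,C>0$ with the following property. Given $H>0$ and an integer $g\geq0$, there is a connected compact embedded $H$-surface of genus $g$ in $\s^2\times\R$, except possibly when
\[\tfrac12+\delta\leq H\leq C\qquad\text{and}\qquad 2\leq g\leq C.\]
\end{theorem}

As in~\cite{MT14,MT20}, we conjugate a minimal graph in a Berger sphere over a spherical triangle. Our triangles, however, are only immersed, and their angles are unbounded. The use of such spherical metrics comes from the work of Gro\ss e-Brauckmann, Kusner and Sullivan~\cite{GKS} in $\R^3$. In (C) and (D) there are three period problems. Solving the first one makes the graph regular at the reentrant corners, and the other two are handled with the flux formula of Korevaar, Kusner and Solomon~\cite{KKS}. The convexity of the boundary used in~\cite{MT20} is not available for $H>\frac12$. We obtain embeddedness instead from a comparison with a helicoid, which bounds the total turning of the boundary.

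Theorem~\ref{thm:main} does not answer the question in~\cite{MT20} completely. Our constants come from compactness arguments and are not explicit, and we do not know whether all the remaining pairs occur.

\section{Preliminaries}\label{sec:prelim}

We assume that $H\geq\frac12$ and multiply distances by $R$. The ambient space becomes $\s^2(\kappa)\times\R$, where $\s^2(\kappa)\subset\R^3$ has radius $R$, and the mean curvature becomes $\frac\mu2$, where
\[\kappa=R^{-2},\qquad\mu=2H/R,\qquad\kappa+\mu^2=1,\qquad\kappa\leq\tfrac12\leq\mu^2.\]
The limit $H\to\infty$ corresponds to $\mu=1$, i.e., to $\frac12$-surfaces in $\R^3$.

A \emph{polygon} will be a compact disk $T$ with a metric of curvature $1$, geodesic sides and arbitrary angles. Let $\lambda$ be a primitive of its area form. With the metric $ds^2_T+(dy-\mu\lambda)^2$, the product $T\times\R$ develops isometrically into the Berger sphere $\mathbb E(1,\frac\mu2)$. In polar coordinates $(\rho,\theta)$ about a point we can take $\lambda=(1-\cos\rho)\,d\theta$, which we call the \emph{radial gauge}. For the graph of a function $u$ we set
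\[\omega=du-\mu\lambda,\qquad\nu=(1+|\omega|^2)^{-1/2},\]
so $\nu$ is the angle function. The graph is minimal if and only if there is a function $z$ such that
\begin{equation}\label{eq:z}
dz=-\nu\,{*\omega}.
\end{equation}
This function is $1$-Lipschitz on $T$ and satisfies $\Delta z=-\mu\nu<0$ in the metric of the graph. If $\eta$ is the outer conormal, then the flux $\int\nu\,\omega(\eta)$ across a side equals, up to sign, the variation of $z$ along it. We say that $u$ is \emph{horizontal} along a side if $\omega$ vanishes on its tangent vectors.

We will use the following standard facts about minimal graphs, see~\cite[\S3 and \S4]{DMN} and~\cite{MT14}.
\begin{enumerate}
\item[(G1)] If $u,u_*$ are bounded minimal graphs over a domain and $u\leq u_*$ on its boundary, except at finitely many points, then $u\leq u_*$.
\item[(G2)] If the interior of $T$ carries a bounded minimal graph, then Perron's method solves the Dirichlet problem for data that are continuous on each closed side. The data are attained on the open sides, and at the convex corners where they are continuous.
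\item[(G3)] By axial symmetry, a minimal graph extends smoothly across its horizontal sides, and around a corner of angle $\frac\pi k$ where two of them meet continuously. Locally bounded sequences of minimal graphs subconverge smoothly, also up to such sides and corners.
\end{enumerate}
For bounded minimal graphs over a piecewise smooth domain $U$, the divergence theorem gives
\begin{gather}
\mathcal E_U(u,u_*):=\int_U\langle\omega-\omega_*,\nu\omega-\nu_*\omega_*\rangle=\int_{\partial U}(u-u_*)(\nu\omega-\nu_*\omega_*)(\eta),\label{eq:energy}\\
\Area(\text{graph of }u)\leq\sup|u|\cdot\Length(\partial U)+\int_U(1+|\lambda|).\label{eq:area}
\end{gather}
Vertices do not contribute because $|\nu\omega|<1$. The integrand of $\mathcal E_U$ is nonnegative and vanishes only where $\omega=\omega_*$.

By Daniel's correspondence~\cite{Daniel}, a minimal graph over $T$ is isometric to a \emph{sister} immersion $\Sigma$ in $\s^2(\kappa)\times\R$ with mean curvature $\frac\mu2$, angle function $\nu$ and height $z$. Its boundary behaves as follows, see~\cite[\S3]{CMT}.
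\begin{enumerate}
\item[(S1)] A horizontal side becomes a curve of mirror symmetry in a vertical plane. It projects with speed $\nu$ to a great circle.
\item[(S2)] A vertical segment over a vertex becomes a curve of mirror symmetry in a horizontal slice. Parametrize the segment by $s=y$, and let $\theta(s)$ be the direction of the inner conormal, with $\theta'>0$. Then the sister curve has geodesic curvature $\theta'-\mu$ with respect to the normal pointing out of the projection of $\Sigma$. Hence its \emph{turning angle}, measured from a parallel vector field, is $\varphi=\theta(s)-\mu s$.
\end{enumerate}

In the radial gauge, the helicoids $u=m\theta+\text{const}$ are minimal. For $m=0$ and $m=2\mu$ they are the umbrellas centered at $\rho=0$ and $\rho=\pi$, respectively. The sister of an umbrella is the upper half of a rotational sphere. It projects onto a disk of radius
\begin{equation}\label{eq:r}
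r=\int_0^\pi\nu_0(\rho)\,d\rho=2R\arctan\tfrac1{2H},\qquad\text{where }\nu_0(\rho)=\bigl(1+\mu^2\tan^2\tfrac\rho2\bigr)^{-1/2}.
\end{equation}
Note that $r=\frac{\pi R}2$ if $H=\frac12$, and $r\to2$ as $H\to\infty$.

Finally, let $K$ be a Killing field of $\s^2(\kappa)$. Its \emph{flux} across a curve in $\Sigma$ with conormal $\eta$ is $\int\langle K,\eta\rangle$ minus $\mu$ times the flux of $K$ through the vertical wall between the curve and the slice $\{z=0\}$. By the divergence theorem, it depends only on the homology class of the curve, as in~\cite{KKS}. It vanishes along the curves in (S2) that lie at height zero, and along those in (S1) it equals
\begin{equation}\label{eq:flux}
\int\langle K,\eta\rangle(1-\mu z\nu).
\end{equation}

\section{Proof of Theorem~\ref{thm:construction}}

\subsection{The fundamental piece}
Let $V$ be a point of the unit sphere at distance $b\in(0,\frac\pi2)$ from a great circle $\Gamma$. Parametrize $\Gamma$ by arc length $t\in\R$, counterclockwise about $V$, so that $\Gamma(0)$ is the closest point to $V$. Let $\sigma_t$ be the shortest segment from $V$ to $\Gamma(t)$. The segments with $t_0\leq t\leq t_1$ sweep out an immersed triangle $\Delta(t_0,t_1)$.

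Let $\theta(t)$ and $\alpha(t)\in(0,\pi)$ be the angles of $\Delta(0,t)$ at $V$ and at $\Gamma(t)$, and let $A(t)$ be its area. These functions extend analytically to $\R$ and satisfy
\begin{equation}\label{eq:trig}
\cot\alpha=\cot b\,\sin t,\qquad\cos\alpha=\cos b\,\sin\theta,\qquad A=\theta+\alpha-\tfrac\pi2.
\end{equation}
Moreover, $\theta$ is increasing and $\theta(t)=t$ for $t\in\frac\pi2\mathbb Z$. It follows that
\begin{equation}\label{eq:convex}
\alpha\leq\tfrac\pi2,\qquad\theta\leq\tfrac\pi2+\alpha,\qquad A\leq2\alpha\qquad\text{for }0\leq t\leq\pi.
\end{equation}

Given an even integer $n\geq0$, we consider two families of triangles $T$ with some \emph{marked} vertices.
\begin{itemize}
\item \emph{Family Q}: $T=\Delta(-n\pi,a)$, where $a\in(0,\pi)$ and $\tan b=\tan\frac\pi k\sin a$. The angle at $O=\Gamma(a)$ is $\frac\pi k$, and only $V$ is marked.
\item \emph{Family P}: let $a\in[\frac\pi2,2\pi)$ and $j\geq1$. We mark $V$ and $W=\Gamma(a)$, and denote by $c$ the length of $\sigma_a$. The great circle through $V$ and $W$ divides the universal cover of $\s^2\setminus\{V,W\}$ into a chain of hemispheres, called \emph{tiles}, each with two sides of lengths $c$ and $2\pi-c$. We obtain $T$ by attaching $j-1$ consecutive tiles to $\Delta(-n\pi,a)$ along $\sigma_a$.
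\end{itemize}
In both families, $h_1$ will denote the side on $\Gamma$, $h_2=\sigma_{-n\pi}$, and $h_3$ will denote the third side. The sides $h_1$ and $h_2$ meet orthogonally at $B=\Gamma(-n\pi)$.

In the radial gauge at $V$, horizontal data on $h_1\cup h_2$ are given by $u=\mu A(t)$ on $h_1$ and by a constant on $h_2$. We will often compare $u$ with the helicoid $\theta/\mu$ by applying (G1) to
\[Z=\theta-\mu u.\]
By~\eqref{eq:trig}, along $h_1$ we have
\begin{equation}\label{eq:Z}
Z=\kappa\theta+\mu^2(\tfrac\pi2-\alpha)=\tfrac\pi2+\kappa(\theta-\tfrac\pi2)-\mu^2\alpha.
\end{equation}

We also need the conjugates of the horizontal unduloids of~\cite{MT14}. A tile carries an umbrella, so it carries a bounded minimal graph $u_c$ that is horizontal along both sides and jumps by $\mu\pi$ at each of $V$ and $W$. By uniqueness, this graph is symmetric about a horizontal geodesic over the bisector of $V$ and $W$. Hence it has zero flux across both sides. We extend $u_c$ to all tiles by axial symmetry. By comparison with umbrellas on each tile, $u_c-\mu\theta$ has universally bounded oscillation in the radial gauge at $V$ or at $W$.

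If $\mu=1$, the sister of $u_c$ is the upper half of the Euclidean unduloid with neck radius $\frac c\pi$ and bulge radius $2-\frac c\pi$, see~\cite{GKS}. A tile corresponds to the part between a bulge and the next neck. The distance $p(c)$ between their planes increases from $2$ to $\pi$ as $c$ runs over $(0,\pi)$.

\begin{lemma}\label{lem:existence}
Up to an additive constant, there is a unique bounded minimal graph $u$ over $T$ that is horizontal along the sides, continuous except at the marked vertices, and such that $z(V)=z(W)$ in family P. It depends continuously on $(a,b,\mu)$. The oscillations of $u-\mu\theta$ on $\Delta(-n\pi,a)$ and, in family P, of $u-u_c$ on $T$ are bounded by a universal constant.
\end{lemma}

\begin{proof}
Note that $u-\mu\theta=\mu(\alpha-\frac\pi2)$ on $h_1$. In family Q, the umbrella centered at $V$ is defined on all of $T$, so (G1) and (G2) give existence, uniqueness and the bound.

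In family P, the interior of $T$ lifts to the universal cover of $\s^2\setminus\{V,W\}$, so it carries $u_c$. Let $m_-$ and $m_+$ be the infimum and the supremum of $u-u_c$ on $h_1\cup h_2$. Their difference is universally bounded. Solve the Dirichlet problem with $u=u_c+m$ on $h_3$. By (G1), the flux across $h_3$ is nonpositive for $m=m_-$ and nonnegative for $m=m_+$, so it vanishes for some $m\in[m_-,m_+]$. For this value, $z(V)=z(W)$ and $m_-\leq u-u_c\leq m_+$. Uniqueness follows from~\eqref{eq:energy}.

In both families, continuity follows from uniqueness and (G3).
\end{proof}

We normalize $z=0$ at the marked vertices. Their angles may exceed $\pi$, in which case a solution to the Dirichlet problem need not be a Plateau solution. The next lemma rules this out. The continuity argument in its proof is Lancaster's~\cite{Lan}.

\begin{lemma}\label{lem:regularity}
We have $z>0$ away from the marked vertices. The closure of the graph of $u$ is a minimal disk, smooth and immersed up to the boundary. Over each marked vertex it contains a vertical segment of positive length, along which $\theta'>0$. The lengths of these segments add up to $\mu\Area(T)$.
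\end{lemma}

\begin{proof}
The function $z$ is strictly superharmonic and has zero normal derivative along the sides. Hence it attains its minimum only at the marked vertices.

The graph has finite area by~\eqref{eq:area} and carries the bounded superharmonic function $z$, so it has a conformal parametrization $Y$ of finite energy by the unit disk $\mathbb D$. By the Courant--Lebesgue lemma, each point of $\partial\mathbb D$ is cut off by cross-cuts with arbitrarily short images. Such an image projects to a cross-cut of $T$ bounding a region of small diameter. Comparison with umbrellas via (G1) shows that $u$ has small oscillation on that region. Thus $Y$ is continuous on $\overline{\mathbb D}$, and the preimage $I$ of the fiber over a marked vertex is a point or a closed arc.

If $I$ were a point, even reflection of $z$ would give a positive superharmonic function on a punctured disk tending to zero at the puncture, which is impossible. Hence $I$ is an arc.

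Develop $Y$ into $\mathbb E(1,\frac\mu2)$ and extend it across $I$ by axial symmetry about the fiber. We claim that the extension is weakly harmonic. It suffices to test with symmetric variations. Their components transverse to $\partial_y$ vanish on $I$, so they contribute nothing. A variation $\chi\partial_y$ contributes $\int\langle d\chi,\omega\rangle=\pm\int d\chi\wedge dz$, which vanishes because $z=0$ on $I$. Being continuous and weakly harmonic, the extension is analytic.

Hopf's lemma gives $dz\neq0$ along $I$. Therefore $Y$ has no branch points on $I$ and maps it monotonically into the fiber. The endpoints of $I$ are treated in the same way, after reflecting across the adjacent side. The Jacobi function $\nu$ is positive inside and vanishes on $I$, so its conormal derivative $\pm\theta'$ does not vanish. From~\eqref{eq:z} and $z>0$ we get $\theta'>0$. The last assertion is Stokes' theorem applied to $\omega$.
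\end{proof}

The sister $\Sigma$ of this disk is our fundamental piece. The sides $h_i$ give curves, denoted by the same letters, that project into great circles $\gamma_i$ of $\s^2(\kappa)$. The segments over $V$ and $W$ give curves $v$ and $w$ in $\s^2(\kappa)\times\{0\}$. The curve $v$ runs from $\gamma_2$ to $\gamma_3$ and $w$ runs from $\gamma_1$ to $\gamma_3$, meeting them orthogonally. By (S2),
\begin{quotation}\itshape
the turning angle $\varphi$ of $v$ is the boundary value of $Z$ over $V$.
\end{quotation}

We place $\Sigma$ so that $\gamma_2$ is the equator, $B$ has longitude $0$, and $h_1$ and $h_2$ leave $B$ northwards and eastwards, respectively. The circle $\gamma_3$ and the length $\ell=\int_{h_1}\nu$ depend continuously on the parameters. We say that $\Sigma$ \emph{closes} if $\gamma_3$ contains the meridian of longitude $\frac\pi k$. In family Q this happens when $\ell=\frac{\pi R}2$.

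\subsection{Limits of the fundamental piece}
Consider a sequence of pieces with $b\to0$ and $\mu$ convergent, in which $n$ and $j$ need not be bounded. The segments $\sigma_0,\sigma_{-2\pi},\ldots,\sigma_{-n\pi}$ have length $b$ and will be called \emph{necks}. They divide $T$ into $\frac n2$ \emph{beads} $\Delta(t-2\pi,t)$ and a \emph{head} $T_+$, which lies between $\sigma_0$ and $h_3$.

\begin{lemma}\label{lem:limits}
Up to additive constants, $u$ converges on each bead to the umbrella $2\mu\theta$ over a hemisphere with $V$ in its boundary. On the head, it converges
\begin{enumerate}
\item[(a)] to the umbrella $2\mu\theta$ over a lune of angle $\frac\pi k$, in family Q with $k$ fixed and $a\to\pi$;
\item[(b)] to the helicoid $\mu\theta$ over a lune of angle $\alpha_\infty$, in family P with $j=1$, $a\to\pi$ and $\alpha(a)\to\alpha_\infty\in(0,\pi)$;
\item[(c)] to $u_c$ on $\Delta(0,a)$ and on each attached tile, in family P with $\mu\to1$ and $a\to2\pi-c\in(\pi,2\pi)$.
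\end{enumerate}
The convergence is uniform in the choice of the bead or tile. Away from the necks, the surfaces converge smoothly up to the boundary, including the vertical segments. No length of $h_1$ or $v$ is lost at a neck.
\end{lemma}

\begin{proof}
To obtain uniformity, we choose an arbitrary bead or tile in each term of the sequence. By Lemma~\ref{lem:existence} and (G3), a subsequence converges smoothly away from the marked vertices. On a bead and in cases (a) and (b), the limit is horizontal along the sides, and it has zero flux across them in (b). Thus~\eqref{eq:energy} identifies it.

In case (c), $\Delta(0,a)$ converges to a tile and $\Gamma([0,a])$ to its long side, along which $u_c$ is horizontal. After adding a constant, $u-u_c$ tends to zero boundedly and almost everywhere on $\Gamma([0,a])$. On $h_3$ the function $u-u_c$ is constant and both fluxes vanish, and $\sigma_0$ has length $b$. Hence $\mathcal E_{T_+}(u,u_c)\to0$, whatever the value of $j$, and this identifies the limit on every tile.

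Near a neck, $u=\mu A(t)$ tends to a constant along $h_1$. Therefore the vertical segments over $V$ of consecutive limit pieces are stacked without gaps or overlaps. This proves the last assertion.

Now let $q$ be an interior point of a limit vertical segment, at height $s$. Consider the part of the graph where $\rho<\epsilon$ and $|u-s|<\epsilon$, for small $\epsilon$. Since $u-\mu\theta$ is bounded, this part lies over a bounded range of $\theta$. Off the fiber, it converges smoothly to a single half-disk. By~\eqref{eq:area}, its area over $\{\rho<\epsilon'\}$ is $O(\epsilon')$ uniformly. After axial symmetry about the fiber, we get minimal surfaces converging as varifolds to a smooth disk with multiplicity one. By Allard's theorem~\cite{Allard}, the convergence is smooth near $q$. An endpoint that is not a neck becomes an interior point after reflection across the adjacent side.
\end{proof}

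The sister surfaces converge accordingly. If $\mu\to1$, each bead tends to a quarter of a sphere of radius $2$ centered on $\gamma_1$, and its part of $v$ tends to a semicircle. Consecutive spheres are tangent. The last one is tangent to a sphere centered below $O$ in case (a). In case (c) it is tangent, at a bulge, to an unduloid whose axis is orthogonal to $\gamma_1$.

\subsection{Embeddedness}
We first reduce embeddedness to a property of the curves $v$ and $w$.

\begin{lemma}\label{lem:embedded}
Suppose that $\Sigma$ closes, and that $v$ is simple and meets $\gamma_2$ only at its initial point and $\gamma_3$ only at its final point. In family P, suppose also that $w$ is simple, lies between the meridians of longitudes $0$ and $\frac\pi k$, and meets each of them only at the corresponding endpoint. Then $\Sigma$ extends by reflections to a compact embedded surface, whose genus is $k-1$ in family Q and $k+1$ in family P.
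\end{lemma}

\begin{proof}
Gluing the $4k$ images of $\Sigma$ under $G_k$ gives an immersed surface $\Sigma_+$. It is a sphere with $k$ holes in family Q and with $k+2$ holes in family P. Its projection to $\s^2(\kappa)$ is a local homeomorphism up to the boundary, because $\nu>0$ inside and $\nu$ vanishes to first order along $\partial\Sigma_+$.

By hypothesis, each boundary component projects injectively onto a Jordan curve. Attach to it the disk bounded by this curve on the side opposite to $\Sigma_+$. The result is a local homeomorphism between two spheres, hence a homeomorphism. Therefore $\Sigma_+$ is a graph. It has positive height in its interior and meets $\{z=0\}$ orthogonally, so its double is smooth and embedded.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $x:[0,l]\to\s^2$ be an analytic unit-speed curve with $l<\frac\pi2$, and let $\varphi$ be the angle from a parallel unit field $E$ to $x'$. If $|\varphi|\leq\frac\pi2$ and $\cos\varphi\not\equiv0$, then $\langle x(s),E(0)\rangle>0$ for $s>0$, and $x$ is simple.
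\end{lemma}

\begin{proof}
Let $f,f_1,f_2$ be the components of $E(0)$ in the frame $\{x,E,E^\perp\}$. For any $\varphi$ we have
\[f'=f_1\cos\varphi+f_2\sin\varphi,\qquad f_1'=-f\cos\varphi,\qquad f_2'=-f\sin\varphi.\]
Since $|f|\leq\sin s$, we get $f_1\geq\cos s>0$. Solving the linear equation for $f+if_2$ gives
\begin{equation}\label{eq:curve}
f(s)=\int_0^s\cos\Bigl(\int_t^s\sin\varphi\Bigr)f_1(t)\cos\varphi(t)\,dt,\qquad f_2(s)=-\int_0^sf\sin\varphi.
\end{equation}
Under our hypotheses, $f(s)>0$ for $s>0$. Starting at an arbitrary point of $x$ shows that $x$ is simple.
\end{proof}

Applying the lemma from both ends of $v$ yields the following criterion.
\begin{enumerate}
\item[($*$)] If $\Length(v)<\frac{\pi R}2$ and $0=\varphi(0)\leq\varphi\leq\frac\pi2$, then $v$ is simple, meets $\gamma_2$ only at its initial point, and meets $\gamma_3$ only at its final point.
\end{enumerate}
Long curves will be handled by the next lemma.

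\begin{lemma}\label{lem:neck}
Suppose that $\mu\to1$ in case (a) or (c) of Lemma~\ref{lem:limits}, and fix $M>0$. Eventually, every subarc of $v$ of length at most $M$ is simple, and the initial one meets $\gamma_2$ only at its initial point.
\end{lemma}

\begin{proof}
Extend the piece by reflection across $h_2$. The second assertion then follows from the first one, applied to the extended curve. The limit curves described after Lemma~\ref{lem:limits} are injective, and the convergence is $C^1$ away from the necks. Hence it suffices to show that an arc of fixed length around each neck is simple.

Normalize $t=\theta=0$ at the neck and $u(\Gamma(0))=0$. For small fixed $\epsilon$, let $U$ be the region $\{\rho<\epsilon,\ |\theta|<\frac\pi2+\epsilon\}$. On $h_1\cap\partial U$ we have $|\theta|<\frac\pi2$, so $|Z|<\frac\pi2$ by the first expression in~\eqref{eq:Z}.

In the limit, $Z=\pm\frac\pi2$ on the rays $\theta=\pm\frac\pi2$, and $\partial_\theta Z<0$ on the two sectors $\frac\pi2\leq|\theta|\leq\frac\pi2+\epsilon$, $\rho\leq\epsilon$. Indeed, $\partial_\theta u=2$ on an umbrella. On an unduloid, $\partial_\theta u=1/\theta'>1$ at $(\rho,\theta)=(0,\frac\pi2)$ by (S2), because the unduloid is convex at a bulge.

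By Lemma~\ref{lem:limits}, eventually $|Z|$ decreases along the two arcs $\rho=\epsilon$ as one moves away from $h_1$, and $|Z|<\frac\pi2$ on the rays $|\theta|=\frac\pi2+\epsilon$. Now (G1) gives $|Z|\leq\frac\pi2$ on $U$. Thus $|\varphi|\leq\frac\pi2$ on an arc of $v$ of fixed length around the neck, and Lemma~\ref{lem:curve} applies.
\end{proof}

\subsection{Continuity arguments}
We now solve the period problems in the four ranges of Theorem~\ref{thm:construction}. Let $K_1$ be the Killing field that is unitary and tangent along $\gamma_1$ and points north at $B$. Its flux across $h_1$ vanishes. On $h_2$, both the longitude and the height are at most $b$. By~\eqref{eq:flux}, for small $b$ we get
\begin{equation}\label{eq:force}
\tfrac b2\leq(\text{outward flux of $K_1$ across }h_3)\leq b.
\end{equation}

\medskip
\noindent\textbf{Case A (mean curvature close to $\frac12$).}
Take family Q with $n=0$. By~\eqref{eq:convex}, \eqref{eq:Z} and $\kappa\leq\mu^2$, we have $0\leq Z\leq\frac\pi2$ on $h_1$. Since $Z$ is constant on $h_2$ and $h_3$ and continuous at $B$ and $O$, (G1) gives $0\leq\varphi\leq\frac\pi2$. Moreover, $\Length(v)=\mu A(a)\leq\frac{2\pi\mu}k\leq\frac{\pi R}k$. By ($*$) and Lemma~\ref{lem:embedded}, every piece that closes produces an embedded surface.

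We claim that
\begin{equation}\label{eq:overshoot}
\ell>r\quad\text{if $a$ is close to }\pi.
\end{equation}
We use the barriers of~\cite[Lemmas~3.1 and~3.2]{MT20}. The umbrella centered at $O$ agrees with $u$ on $h_1\cup h_3$ and lies above it on $h_2$. The helicoid with $m=\mu$ about the pole of $\Gamma$, a point outside $T$, agrees with $u$ on $h_1\cup h_2$ and lies below it on $h_3$. This helicoid has angle function $1$ along $h_1$. By (G1), we get $\nu(\Gamma(t))\geq\nu_0(a-t)$ for $0\leq t\leq a$.

If $a\geq\frac\pi2$, then $u$ extends by reflection to the disk of radius $b$ about $B$, and $\nu(B)=1$. The curvature estimate for stable minimal surfaces~\cite{RST} gives $\nu(\Gamma(t))\geq\frac12$ for $0\leq t\leq\epsilon b$, with $\epsilon>0$ universal. As $\nu_0(\rho)=O(\pi-\rho)$, we obtain from~\eqref{eq:r} that
\[\ell\geq r+\tfrac12\epsilon b-O\bigl((\pi-a)^2\bigr).\]
Since $b/(\pi-a)\to\tan\frac\pi k$, this proves~\eqref{eq:overshoot}.

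For $H=\frac12$ we have $r=\frac{\pi R}2$, so $\ell>\frac{\pi R}2$ for some $a$. This inequality persists for $\frac12\leq H<\frac12+\delta_k$. On the other hand, $\ell\leq a$ tends to zero with $a$. Hence some piece closes, which proves (A).

\medskip
\noindent\textbf{Case B (large mean curvature and genus $2$ or $3$).}
Take family Q with $k\in\{3,4\}$, and any sequence $H\to\infty$. Choose $n$ even with $(n+1)r<\frac{\pi R}2\leq(n+3)r$. For fixed $H$, Lemma~\ref{lem:limits} shows that $\ell\to(n+1)r<\frac{\pi R}2$ as $a\to\pi$.

Now fix $a$, and hence $b$, and let $H\to\infty$. The triangle $\Delta(0,\pi)$ is half of a tile with $c=2b$. Reflecting $u_{2b}$ across the segments $\sigma_{i\pi}$ gives a graph $u_*$ over $T$ that agrees with $u$ on $h_1\cup h_2$. By~\eqref{eq:energy}, $\mathcal E_T(u,u_*)$ is bounded independently of $n$. It therefore tends to zero on all but $o(n)$ of the triangles $\Delta(i\pi,(i+1)\pi)$. By (G3), it follows that $\ell/n\to p(2b)>2$, whereas $\frac{\pi R}{2n}\to2$.

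Since $a$ is arbitrary, for large $H$ there are pieces that close, and we can choose them so that $a\to\pi$. The spheres coming from the beads have radius $2+o(1)$, and their centers advance along $\gamma_1$ from the equator up to distance $4+o(1)$ from the pole. These centers lie at distance at least $4\sin\frac\pi k-o(1)$ from $\gamma_3$, and $4\sin\frac\pi k>2$. The last arc of $v$ converges to an arc of angle $\frac\pi k$ of a circle about the pole. Together with Lemma~\ref{lem:neck}, this verifies the hypotheses of Lemma~\ref{lem:embedded} and proves (B).

\medskip
\noindent\textbf{Case C (large genus).}
Take family P with $n=0$, $j=1$ and $a\in[\frac\pi2,\frac{3\pi}2]$. We use as parameters $b<\pi-3$ and $\alpha=\alpha(a)\in[b,3]$, which determine $a$ by~\eqref{eq:trig}. Let $L=\Length(v)$ and
\[X=\langle v'(L),v'(0)\rangle.\]
The vector $v'(0)$ is the direction of the polar axis and $v'(L)$ is normal to the plane of $\gamma_3$. Thus $X$ is continuous, and it vanishes if and only if $\gamma_3$ passes through the poles. In that case, let $\psi$ be the longitude of $v(L)$.

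Suppose that $b\to0$, $\alpha\to\alpha_\infty>0$ and $\kappa$ has a positive limit. By Lemma~\ref{lem:limits}(b), $v$ converges to an arc of length $\mu\alpha_\infty$ with $\varphi=\frac\pi2+\frac\kappa\mu s$. This arc starts at the northernmost point of a circle of length $2\pi\mu R$ and covers less than half of it. Consequently,
\begin{equation}\label{eq:negative}
\lim X<0\quad\text{if }b\to0,\ \lim\alpha>0\text{ and }\lim\kappa>0.
\end{equation}

\begin{lemma}\label{lem:caseC}
There is $b_1>0$, independent of $H\geq\frac12$, such that every piece with $b\leq b_1$ and $X=0$ has the following properties:
\begin{enumerate}
\item[(i)] $\frac b{2\pi}\leq\psi<\frac\pi2$, and $R\psi>\frac52$ if $\alpha=3$;
\item[(ii)] if $\psi=\frac\pi k$, then the hypotheses of Lemma~\ref{lem:embedded} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check these properties eventually along any sequence with $X=0$, $b\to0$, and $\alpha$ and $\kappa$ convergent. We begin by showing that
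\begin{equation}\label{eq:short}
\varphi\geq0,\qquad\varphi(L)\to\tfrac\pi2,\qquad\tfrac1R\bigl(L+\Length(w)\bigr)\to0,
\end{equation}
and that the oscillation of the turning angle of $w$ tends to zero.

If $\alpha\to0$, then~\eqref{eq:convex} gives $L+\Length(w)\leq2\alpha\to0$ and $\theta(a)\to\frac\pi2$. The turning angle of $w$ oscillates by at most $3\alpha$. Moreover, $Z=0$ on $h_2$, $Z\geq0$ on $h_1$, and $Z=\varphi(L)\to\frac\pi2$ on $h_3$. Hence $\varphi\geq0$ by (G1).

If $\alpha\to\alpha_\infty>0$, then $\kappa\to0$ by~\eqref{eq:negative}. By Lemma~\ref{lem:limits}(b), the curves $v$ and $w$ converge to straight segments of length $\alpha_\infty$, smoothly except at the initial point of $v$, and $Z\to\frac\pi2$ away from the neck. Applying (G1) on $\{\rho<\epsilon,\ \theta<\frac\pi2+\epsilon\}$ shows that $\varphi\geq0$ near the neck as well. This proves~\eqref{eq:short}.

Next we show that $\varphi\leq\frac\pi2$. The second expression in~\eqref{eq:Z} gives $Z\leq\frac\pi2$ on $h_1$. For $t\leq\pi$ this follows from~\eqref{eq:convex}. Values $t>\pi$ occur only when $\kappa\to0$, and for them $\alpha(t)\geq\frac\pi2$. By (G1), we get $\varphi\leq\max\{\frac\pi2,\varphi(L)\}$.

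Suppose that $\varphi(L)=\frac\pi2+\xi$ with $\xi>0$. Rescale $v$ to a curve of length $l=L/R$ in the unit sphere. As $\cos\varphi\geq-\sin\xi$ and $\sin\varphi\geq0$, formula~\eqref{eq:curve} gives $f\geq-l\sin\xi$ and $f_2(l)\leq l^2\sin\xi$. Hence
\[X=-f_1(l)\sin\xi+f_2(l)\cos\xi\leq(l^2-\cos l)\sin\xi<0,\]
a contradiction.

Thus ($*$) applies to $v$. In particular, $v$ lies to the west of $\gamma_3$, so $\psi>0$, and $\psi\to0$ by~\eqref{eq:short}. Applying Lemma~\ref{lem:curve} from both ends of $w$ shows that $w$ is simple, lies strictly to the east of $\gamma_1$ after its initial point, and lies strictly to the west of $\gamma_3$ before its final point. This proves (ii).

The side $h_3$ has length less than $\pi$ and $z$ vanishes at its ends, so $|1-\mu z\nu|\leq1$ on it. Also $|\langle K_1,\eta\rangle|\leq\sin\psi$ there. Now~\eqref{eq:flux} and~\eqref{eq:force} give $b\leq2\pi\psi$. Finally, if $\alpha=3$, then $v$ converges to a segment of the equator of length $3$ starting at $B$, so $R\psi\to3$.
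\end{proof}

If $\alpha=b$, then $\theta(a)=\frac\pi2$, $0<L\leq b$ and $\varphi(L)=\frac\pi2-\mu L$. By~\eqref{eq:curve}, we have $X\geq\cos L\,\sin(\mu L)-L^2$. After decreasing $b_1$ independently of $H$, we may assume that $X>0$ whenever $\alpha=b\leq b_1$.

Choose $k_0>2\pi^2/b_1$, and fix $H$ and $k$ as in (C). By~\eqref{eq:negative}, for small $b_0$ we have $X<0$ at $(b,\alpha)=(b_0,3)$. Again by~\eqref{eq:negative}, the zeros of $X$ with $b=b_0$ satisfy $\alpha\to0$, and hence $\psi\to0$, as $b_0\to0$. Fix $b_0<b_1$ so small that $\psi<\frac\pi k$ at these zeros.

In the quadrilateral $\{b_0\leq b\leq b_1,\ b\leq\alpha\leq3\}$, the zero set of $X$ separates the side $\alpha=b$ from the corner $(b_0,3)$. It therefore has a connected component that meets both the side $b=b_0$ and the union of the sides $b=b_1$ and $\alpha=3$. On that union, $\psi>\frac\pi k$ by Lemma~\ref{lem:caseC}(i). Hence $\psi=\frac\pi k$ at some point of the component, and (C) follows from Lemma~\ref{lem:caseC}(ii).

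\medskip
\noindent\textbf{Case D (large mean curvature and genus at least $4$).}
Write $\psi=\frac\pi k$. It suffices to show that every sequence of pairs $(H,k)$ with $H\to\infty$, $k\geq3$ and $R\psi\geq\frac52$ has a subsequence along which the surface exists. We take family P, and choose $n$ and $j$ after passing to a subsequence.
\begin{itemize}
\item If $R\psi\to\infty$, set $n=2$, $j=\lfloor\frac49R\psi\rfloor$ and $\beta_\infty=0$.
\item If $R\psi$ converges, define $\beta_\infty\in(0,\frac\pi2)$ by $\cos\beta_\infty\cdot\lim R\psi=\frac94$. Set $j=1$, and take $n$ even with $2n/R\to\beta_\infty$.
\end{itemize}
In both cases $d=\frac nR\tan\psi$ tends to zero, and
\begin{equation}\label{eq:choice}
\tfrac Rj\arcsin(\cos\beta\,\sin\psi)\to\tfrac94\qquad\text{whenever }\beta\to\beta_\infty.
\end{equation}
Fix $\pi<a_0<a_1<2\pi$ such that $p(2\pi-a_1)<\frac94<p(2\pi-a_0)$. We let $(a,b)$ range over the rectangle $[a_0,a_1]\times[d^2,\sqrt d]$, on which Lemma~\ref{lem:limits}(c) holds uniformly.

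The head is locally close to an unduloid, but $j$ may be unbounded, so we need to know where it goes. Let $K_e(x)=\frac1R\,e\times x$ for $e\in\R^3$. There is a vector $F\in\R^3$ such that $\langle F,e\rangle$ is the flux of $K_e$, towards $h_3$, across any curve joining $v$ and $w$.

Choose any tile. Let $x\in\s^2(\kappa)$ and a unit tangent vector $\tau$ at $x$ converge to a point and to the direction of the axis of the limit unduloid. For $e=\frac1Rx\times\tau$, $e=\tau$ and $e=x$, the field $K_e$ converges to a translation along the axis, a translation orthogonal to it, and a rotation about a vertical line meeting it, respectively. Computing~\eqref{eq:flux} on a semicircle of the unduloid, we get
\[\tfrac1R\langle F,x\times\tau\rangle\to c-\tfrac{c^2}{2\pi}>0,\qquad\langle F,\tau\rangle\to0,\qquad\langle F,x\rangle\to0.\]
Therefore $|F|$ stays between two positive constants, and the great circle $\zeta$ orthogonal to $F$ converges to the axis of every limit unduloid. If $e$ is normal to the plane of $\gamma_3$, then $\langle F,e\rangle=0$ by~\eqref{eq:flux}. Hence $\zeta$ is exactly orthogonal to $\gamma_3$.

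The head thus follows $\zeta$ eastwards, from a point $J\in\gamma_1$ of latitude $\beta$ to a point of $\gamma_3$, along an arc of length $\Lambda$. Adding up the contributions of the beads and the tiles, we find
\[R\beta=2n(1+o(1))+2-\tfrac c\pi,\qquad\Lambda=j\bigl(p(2\pi-a)+o(1)\bigr).\]
In particular, $\beta\to\beta_\infty$, and $\sin\beta\tan\psi$ is comparable to $d$. Let $\varepsilon=o(1)$ be the angle north of east at which $\zeta$ leaves $J$. The flux of $K_1$ equals $|F|\sin\varepsilon$, so $\varepsilon$ is positive and comparable to $b$ by~\eqref{eq:force}.

Consider the continuous functions
\[\Phi_1=\tan\varepsilon-\sin\beta\,\tan\psi,\qquad\Phi_2=\Lambda-R\arcsin(\cos\beta\,\sin\psi).\]
Eventually $\Phi_1<0$ for $b=d^2$ and $\Phi_1>0$ for $b=\sqrt d$. By~\eqref{eq:choice}, also $\Phi_2>0$ for $a=a_0$ and $\Phi_2<0$ for $a=a_1$. The Poincar\'e--Miranda theorem gives a common zero.

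At this zero, let $M$ be the northernmost point of $\zeta$, and consider the right triangle formed by $J$, $M$ and the north pole. The equation $\Phi_1=0$ says that its angle at the pole is $\psi$. Then $\Phi_2=0$ says that the side $JM$ has length $\Lambda$. Hence $\gamma_3$ is the perpendicular to $\zeta$ at $M$, which contains the meridian of longitude $\psi$. The piece closes.

It remains to check the hypotheses of Lemma~\ref{lem:embedded}. The arc $JM$ lies at distance at least $R\beta>4$ from the equator, its latitude stays away from $\frac\pi2$, and it crosses the meridians at angles tending to $\frac\pi2$. The curve $w$, and the part of $v$ in the head away from the neck $\sigma_0$, are uniformly $C^1$-close to profiles of an unduloid with axis $JM$. So they avoid the equator and the pole, and their longitudes increase strictly up to $\psi$.

The rest of $v$ advances along $\gamma_1$, at distance at most $2+o(1)$ from it and at latitudes less than $\beta$. At these latitudes, the points of $\gamma_1$ are at distance at least $\frac94-o(1)$ from $\gamma_3$, by~\eqref{eq:choice}. Thus $v$ meets $\gamma_3$ only at its final point. This description also shows that two points of $v$ can coincide only if their distance along $v$ is bounded, and that $v$ can meet the equator only within a bounded length from its initial point. Lemma~\ref{lem:neck} excludes both possibilities. This proves (D) and completes the proof of Theorem~\ref{thm:construction}.\qed

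\section{Proof of Theorem~\ref{thm:main}}

The cases $g\leq1$ and $H<\frac12$ are covered by the rotational examples and by~\cite[Theorem~1.2]{MT20}, so let $g\geq2$ and $H\geq\frac12$. If $g\in\{2,3\}$, then Theorem~\ref{thm:construction}(B) applies for $H\geq H_0$.

If $g\geq4$, set $k=g-1$. When $\frac{\pi R}k\leq\frac52$, part (C) applies unless $k<k_0$, and then $R<\frac{5k_0}{2\pi}$. When $\frac{\pi R}k\geq\frac52$, part (D) applies unless $H<H_0$, and then $k<\frac{2\pi}5\sqrt{1+4H_0^2}$.

Hence there is $C\geq3$ such that the surface exists whenever $H>C$ or $g>C$. For the finitely many genera $2\leq g\leq C$, part (A) covers $\frac12\leq H<\frac12+\delta$, where $\delta=\min\{\delta_k:3\leq k\leq C+1\}$.\qed

\begin{remark}
The pieces used in~\cite{MT20} for the Platonic tessellations belong to family Q with $n=0$. The first paragraph of Case A shows that ($*$) holds for all of them when $H\geq\frac12$, and the proof of Lemma~\ref{lem:embedded} works for their reflection groups. Hence these surfaces remain embedded for $H\geq\frac12$, as expected in~\cite[Remark~4.1]{MT20}.
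\end{remark}

\begin{remark}
The proof of~\eqref{eq:overshoot} is valid, uniformly, for $H$ on both sides of $\frac12$. Therefore the pieces in Case A that close with $a$ near $\pi$ and $H$ near $\frac12$ satisfy $r<\frac{\pi R}2$, i.e., $H>\frac12$. The pair of tangent spheres in~\cite[Theorem~1.2(a)]{MT20} is thus approached with $H>\frac12$, rather than with $H<\frac12$ as stated there. We have not used that limit statement.
\end{remark}

\begin{remark}
If $g$ is odd, then $k$ is even and $G_k$ contains the antipodal map. As in~\cite{MT20}, the surfaces in Theorem~\ref{thm:construction} then induce embedded two-sided non-orientable $H$-surfaces of genus $g+1$ in $\R\mathrm P^2\times\R$.
\end{remark}

\end{document}
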